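\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bvp}{\boldsymbol{\varphi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp interface limit of the bulk-surface coupled Cahn--Hilliard system with singular potentials and the threshold for exactness of its Robin approximation}
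\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Cahn--Hilliard equation with the dynamic boundary conditions of Liu and Wu, and its Robin approximation with parameter $K$, as the interface thickness tends to zero. The dimension is two or three, and the logarithmic potential $W$ is included. For $K<K_c=W''(a)^{-1/2}$, where $\pm a$ are the wells of $W$, solutions of bounded energy converge along a subsequence, for all time, to a generalized varifold solution of a system of two Mullins--Sekerka flows, one in the bulk and one on the boundary. The flows are coupled through a contact line. The limit also obeys a Signorini-type inequality for the chemical potential on the wall, which tangential variations do not detect. No convergence of energies is assumed. The limit problem does not depend on $K\in[0,K_c)$, so the Robin approximation is exact in this range. The threshold is sharp. For $K>K_c$ the wall has a smaller tension, and we identify the corresponding limit law assuming convergence of energies.
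\end{abstract}

\section{Introduction}

A phase-field model replaces the boundary between two phases by a layer of small thickness $\e$. Its use rests on the expectation that a free boundary problem is recovered as $\e\to0$. Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$ and outer normal $\n$. We consider the Cahn--Hilliard equation \cite{CH}
\begin{equation}\label{CH}
\partial_t\vp=\Delta\mu,\qquad \mu=-\e\Delta\vp+\e^{-1}W'(\vp)\qquad\text{in }\Omega\times(0,+\infty).
\end{equation}
The wall carries its own phase variable $\psi$ and chemical potential $\theta$, which satisfy
\begin{equation}\label{BC}
\left\{\begin{array}{l}
\dn\mu=0,\qquad \e K\dn\vp=\psi-\vp,\\[2pt]
\partial_t\psi=\Delta_\Gamma\theta,\qquad \theta=\e\dn\vp-\e\Delta_\Gamma\psi+\e^{-1}W'(\psi)
\end{array}\right.\qquad\text{on }\Gamma\times(0,+\infty).
\end{equation}
The case $K=0$ is the transmission problem of Liu and Wu \cite{LW}. The case $K>0$ is the Robin approximation of Knopf and Lam \cite{KL}. The system conserves the bulk and surface masses separately and dissipates the energy
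\[
E_\e(\vp,\psi)=\int_\Omega\Big(\frac\e2|\nabla\vp|^2+\frac{W(\vp)}\e\Big)
+\int_\Gamma\Big(\frac\e2|\nabla_\Gamma\psi|^2+\frac{W(\psi)}\e\Big)
+\frac{\chi(K)}2\int_\Gamma|\psi-\vp|^2,
\]
where $\chi(0)=0$ and $\chi(K)=1/K$ otherwise. In this scaling each of the three terms can be of order one. The main example of a potential is
\begin{equation}\label{log}
W(r)=\frac\Theta2\big[(1+r)\ln(1+r)+(1-r)\ln(1-r)\big]-\frac{\Theta_c}2r^2+\text{const},\qquad 0<\Theta<\Theta_c .
\end{equation}

For fixed $\e$ the theory is well developed; see the review \cite{Wu}. Weak solutions with singular potentials were constructed in \cite{CFW,CKSS}. Lv and Wu \cite{LvWu} proved, for every $K\ge0$, separation from the pure states $\pm1$ (instantaneous if $d=2$, eventual if $d=3$), convergence to equilibrium, and the double obstacle limit. Long-time results with convection are in \cite{KPSY}. None of these results is uniform in $\e$.

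For homogeneous Neumann conditions and smooth potentials, the limit $\e\to0$ is the Mullins--Sekerka flow. Pego \cite{Pego} derived it formally, and Alikakos, Bates and Chen \cite{ABC} justified it for suitable data while the flow is smooth. Chen \cite{Chen} proved convergence to a varifold solution for all time and all data of bounded energy. His theorem is the closest predecessor of ours. It was refined in \cite{Le,RT,To} and adapted to a surface equation coupled to bulk diffusion in \cite{AK}. Weak solutions of the limit flow with a fixed contact angle were constructed in \cite{HS}. The static effect of a wall is also classical: see Cahn \cite{Cahn} and Modica \cite{Mo87} for wall energies and the wetting transition, \cite{ORS} for Dirichlet data, and \cite{ABS} for line tension. We know of no rigorous sharp interface limit for \eqref{CH}--\eqref{BC}.

Let $\pm a$ be the wells of $W$ and put $K_c=W''(a)^{-1/2}$. Our results are the following.
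\begin{itemize}
\item[(1)] \emph{Separation at most times, uniformly in $\e$.} For every $K\ge0$, also in three dimensions, the phase variables stay within $\delta$ of $[-a,a]$ outside a set of times of measure $O(\e/\delta^2)$, on compact subintervals of $(0,+\infty)$ (Theorem \ref{T1}).
\item[(2)] \emph{Sharp interface limit.} For $0\le K<K_c$ the solutions converge, for all time and with no hypothesis on the limit energy, to a generalized varifold solution of a bulk-surface Mullins--Sekerka system (Theorem \ref{T2}). Its classical form is displayed in Remark \ref{classical}. It contains a contact line law and a one-sided condition on the wall, and it does not involve $K$.
\item[(3)] \emph{Sharpness of the threshold.} For $K>K_c$ the conclusion of (2) is false. When the energies converge, the limit satisfies a law with a smaller wall tension (Theorem \ref{T3}).
\end{itemize}

The new difficulty is at the wall. Where the bulk and surface phases differ, a transition layer of order-one energy lies against $\Gamma$. This layer may stay there or detach. Variations tangent to $\Gamma$, which are the ones used under Neumann conditions, cannot distinguish the two possibilities. We therefore use all inward variations. The resulting boundary term is a difference of quantities that are a priori of order $1/\e$. We bound it from above by the surface energy density, using two Liouville theorems in a half-space. The threshold $K_c$ is the static wetting threshold of \cite{Cahn,Mo87} for this wall energy. What is proved here is that it governs the evolution, with no minimality assumption. The estimate of the discrepancy away from the wall follows the method of \cite{Chen}.

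Some questions are not settled here. We do not prove instantaneous separation in three dimensions; statement (1) is the substitute that the limit requires. As in \cite{Chen}, we neither prove uniqueness of the limit nor exclude a loss of energy in the limit. For $K\ge K_c$ the limit law is obtained only conditionally.

Section 2 states the results. Section 3 contains the estimates valid for all $K$. Section 4 treats the boundary layer, and Section 5 passes to the limit. Section 6 concerns large $K$. The Liouville theorems are proved in the Appendix.

\section{Main Results}

\subsection{Preliminaries}

We write $\mathcal L^p=L^p(\Omega)\times L^p(\Gamma)$ and $\mathcal H^k=H^k(\Omega)\times H^k(\Gamma)$. Pairs are in bold: $\bvp=(\vp,\psi)$, $\bmu=(\mu,\theta)$, and $\nabla\bvp=(\nabla\vp,\nabla_\Gamma\psi)$. For a pair $\mathbf z$ whose two components have mean zero, $\|\mathbf z\|_*$ is the norm dual to $\|\nabla\cdot\|_{\mathcal L^2}$. Thus $\|\mathbf z\|_{\mathcal L^2}^2\le\|\mathbf z\|_*\|\nabla\mathbf z\|_{\mathcal L^2}$. On $\Gamma$ we set $P=I-\n\otimes\n$, and $X_\tau=PX$ for a vector field $X$. Vector fields are always smooth on $\overline\Omega$. Such a field is \emph{tangential} if $X\cdot\n=0$ on $\Gamma$, and \emph{inward} if $X\cdot\n\le0$ on $\Gamma$.

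Let $A\subset\Omega$ and $B\subset\Gamma$ have finite perimeter. Denote their reduced boundaries, in $\Omega$ and in $\Gamma$, by $\partial^*A$ and $\partial^*B$, with outer normals $\nu$ and $\nu_B$. The \emph{mismatch set} and the \emph{extended interface} are
\[
M=\{x\in\Gamma:\ \mathbf 1_A|_\Gamma(x)\ne\mathbf 1_B(x)\},\qquad S=\partial^*A\cup M,
\]
where $\mathbf 1_A|_\Gamma$ is the trace. On $M$ we put $\nu=(\mathbf 1_A|_\Gamma-\mathbf 1_B)\n$, so that
\begin{equation}\label{gauss}
\int_SX\cdot\nu\,d\HH^{d-1}=\int_A\dv X-\int_BX\cdot\n .
\end{equation}

\subsection{The initial boundary value problem}

We assume that $\Gamma$ is connected and impose the following conditions.
\begin{description}
\item[(A1)] $W\in C([-1,1])\cap C^3(-1,1)$ is even, $W''$ is nondecreasing on $[0,1)$, $W''(0)<0$, $W'(r)\to+\infty$ as $r\to1$, and $\min W=0$.
\item[(A2)] The initial data $\bvp_{0,\e}\in\mathcal H^1$ take values in $[-1,1]$ and satisfy $\sup_\e E_\e(\bvp_{0,\e})<+\infty$. If $K=0$, then $\vp_{0,\e}|_\Gamma=\psi_{0,\e}$. The means of $\vp_{0,\e}$ and $\psi_{0,\e}$ lie in a fixed compact subset of $(-a,a)$.
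\end{description}
Here $a$ is the unique positive zero of $W'$. The potential \eqref{log} satisfies (A1). We define
\[
\lambda=\sqrt{W''(a)}>0,\qquad K_c=\frac1\lambda,\qquad \Phi(r)=\int_{-a}^r\sqrt{2W},\qquad\sigma=\Phi(a).
\]
It follows from (A1) that $W(r)\ge c(|r|-a)^2$, that $W'<0$ on $(0,a)$, and that
\begin{equation}\label{Wb}
2W(r)\le\lambda^2(r\mp a)^2\quad\text{for }|r|\le a,\qquad W'(r)\ge\lambda^2(r-a)\quad\text{for }r\ge a .
\end{equation}

After the change of time $t\mapsto\e t$, problem \eqref{CH}--\eqref{BC} is the system of \cite{LvWu} with both potentials equal to $\e^{-2}W$ and Robin parameter $\e K$. We quote Propositions 2.1, 3.1 and 3.2 of that paper.

\begin{proposition}[Well-posedness]\label{wp}
For $\e\in(0,1)$ and $K\ge0$ there is a unique global weak solution $(\bvp_\e,\bmu_\e)$. For every $T>0$,
\[
\bvp_\e\in H^1(0,T;(\mathcal H^1)')\cap L^2(0,T;\mathcal H^2),\quad
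\bmu_\e\in L^2(0,T;\mathcal H^1),\quad W'(\bvp_\e)\in L^2(0,T;\mathcal L^2).
\]
The equations for $\partial_t\bvp_\e$ hold weakly. The equations defining $\bmu_\e$ and the transmission condition hold almost everywhere. Both masses are conserved, $\|\partial_t\bvp_\e\|_*=\|\nabla\bmu_\e\|_{\mathcal L^2}$, and
\begin{equation}\label{EE}
E_\e(\bvp_\e(t))+\int_s^t\|\nabla\bmu_\e\|_{\mathcal L^2}^2=E_\e(\bvp_\e(s)),\qquad 0\le s\le t .
\end{equation}
\end{proposition}

With the solution we associate the densities
\[
e_\e=\frac\e2|\nabla\vp_\e|^2+\frac{W(\vp_\e)}\e,\qquad N_\e=\e\nabla\vp_\e\otimes\nabla\vp_\e
\]
in $\Omega$. The densities $e_\e^\Gamma$ and $N_\e^\Gamma$ on $\Gamma$ are defined in the same way from $\psi_\e$.

\subsection{Statement of main results}

\begin{theorem}[Compactness and separation at most times]\label{T1}
Assume {\rm(A1)--(A2)} and let $K\ge0$. Along a subsequence $\e\to0$, for every $T>0$,
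\[
\bvp_\e\to\bvp\ \text{ in }C([0,T];\mathcal L^2),\qquad
\bmu_\e\rightharpoonup\bmu\ \text{ in }L^2(0,T;\mathcal H^1),
\]
and $E_\e(\bvp_\e(t))\to\mathsf E(t)$ for every $t\ge0$. Here
\[
\vp(t)=a(2\cdot\mathbf 1_{A(t)}-1),\qquad\psi(t)=a(2\cdot\mathbf 1_{B(t)}-1),
\]
with sets $A(t)$, $B(t)$ of finite perimeter. The limit satisfies $\partial_t\vp=\Delta\mu$, $\dn\mu=0$ and $\partial_t\psi=\Delta_\Gamma\theta$ weakly, and
\begin{equation}\label{EI}
\mathsf E(t)+\int_s^t\|\nabla\bmu\|_{\mathcal L^2}^2\le\mathsf E(s),\qquad0\le s\le t .
\end{equation}
Moreover, for $0<t_0<T$,
\begin{equation}\label{sep}
\int_{t_0}^T\big\|(|\bvp_\e|-a)^+\big\|_{\mathcal L^\infty}^2\,dt\le C(t_0,T)\,\e .
\end{equation}
\end{theorem}

It remains to relate the chemical potentials to the geometry. The work they do along a vector field $X$ is
\begin{equation}\label{work}
\mathcal F(X)=\int_\Omega\vp\dv(\mu X)-\int_\Gamma\psi\mu\,X\cdot\n+\int_\Gamma\psi\dv_\Gamma(\theta X_\tau).
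\end{equation}

\begin{theorem}[Sharp interface limit]\label{T2}
In the setting of Theorem \ref{T1}, let $0\le K<K_c$. Then $\vp_\e|_\Gamma\to\psi$ in $L^2(\Gamma\times(0,T))$ for every $T$. Along a further subsequence, $e_\e$ and $N_\e$ converge weakly star, in space and time, to families of measures $e_t$ and $N_t$ on $\overline\Omega$. Likewise $e^\Gamma_\e$ and $N^\Gamma_\e$ converge to families $e_t^\Gamma$ and $N_t^\Gamma$ on $\Gamma$. For almost every $t$ the following hold.
\begin{itemize}
\item[\rm(i)] $\mathsf E(t)=e_t(\overline\Omega)+e_t^\Gamma(\Gamma)$.
\item[\rm(ii)] $\tr N_t\le e_t$ and $\tr N_t^\Gamma\le e_t^\Gamma$. The restriction of $N_t$ to $\Gamma$ equals $\n\otimes\n\,e_t$.
\item[\rm(iii)] With $\omega_t=-\sigma\nu\,\HH^{d-1}\llcorner S(t)$ and $\omega_t^\Gamma=-\sigma\nu_B\,\HH^{d-2}\llcorner\partial^*B(t)$, the matrix-valued measures
\[
\begin{pmatrix}N_t&\omega_t\\ \omega_t^{T}&2e_t-\tr N_t\end{pmatrix},\qquad
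\begin{pmatrix}N_t^\Gamma&\omega^\Gamma_t\\ (\omega^\Gamma_t)^{T}&2e^\Gamma_t-\tr N^\Gamma_t\end{pmatrix}
\]
are positive semidefinite.
\item[\rm(iv)] There is $C_*=C_*(W,K,\Omega)$, with $C_*=1$ for $K=0$, such that for every inward $X$,
\begin{equation}\label{GT}
\int_{\overline\Omega}\nabla X:d(e_tI-N_t)+\int_\Gamma\nabla_\Gamma X_\tau:d(e_t^\Gamma P-N_t^\Gamma)
+C_*\int_\Gamma|X\cdot\n|\,de_t^\Gamma\ \ge\ \mathcal F(X).
\end{equation}
In particular, equality holds for tangential $X$.
\end{itemize}
\end{theorem}

By (ii), the first two terms of \eqref{GT} are first variations of generalized varifolds, as in \cite{AS,Chen}. Condition (iii) ties these varifolds to the interfaces. To make this explicit, define for $\gamma>0$
\[
\mathcal E_\gamma(A,B)=\sigma\HH^{d-1}(\partial^*A)+\gamma\HH^{d-1}(M)+\sigma\HH^{d-2}(\partial^*B).
\]
The corresponding first variation is
\[
\delta\mathcal E_\gamma(X)=\sigma\int_{\partial^*A}(I-\nu\otimes\nu):\nabla X+\gamma\int_MP:\nabla X
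+\sigma\int_{\partial^*B}(P-\nu_B\otimes\nu_B):\nabla_\Gamma X_\tau .
\]

\begin{corollary}\label{C1}
In Theorem \ref{T2}, $\mathsf E(t)\ge\mathcal E_\sigma(A(t),B(t))$ for almost every $t$. At almost every time of equality,
\begin{equation}\label{BV}
\delta\mathcal E_\sigma(X)+C_*\sigma\int_{\partial^*B}|X\cdot\n|\ge\mathcal F(X)\qquad\text{for all inward }X .
\end{equation}
\end{corollary}

\begin{remark}[The limit problem]\label{classical}
For smooth interfaces, integration by parts turns the equations of Theorem \ref{T1} and \eqref{BV} into
\[
\left\{\begin{array}{ll}
\Delta\mu=0\ \text{ in }\Omega\setminus\partial A,&\dn\mu=0\ \text{ on }\Gamma,\\[2pt]
2aV=[\partial_\nu\mu],\quad2a\mu=\sigma H&\text{on }\partial A\cap\Omega,\\[2pt]
\Delta_\Gamma\theta=0&\text{on }\Gamma\setminus\partial B,\\[2pt]
2aV_B=[\partial_{\nu_B}\theta],\quad2a\theta=\sigma(\kappa_B+\cos\alpha)&\text{on }\partial B,\\[2pt]
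(\vp-\psi)\mu\ge\sigma H_\Gamma&\text{on }M .
\end{array}\right.
\]
Here $V$ and $V_B$ are the normal velocities, and $[\,\cdot\,]$ is the outer minus the inner value. The curvatures are $H=\dv\nu$, $H_\Gamma=\dv_\Gamma\n$ and $\kappa_B=\dv_\Gamma\nu_B$. The contact angle $\alpha$ is defined by $\cos\alpha=\eta\cdot\nu_B$, where $\eta$ is the outer conormal of $S$. Away from $\partial B$, the free interface can meet the wall only tangentially. Neither $K$ nor $C_*$ appears.
\end{remark}

\begin{remark}
The last condition is an additional constraint. Let $\Omega$ be a ball, $A$ a concentric ball and $B$ a spherical cap. This pair is stationary for all tangential variations, with constant $\mu>0$. But $(\vp-\psi)\mu<0<\sigma H_\Gamma$ on $M=B$. Hence, for $K<K_c$, a limit that starts from this pair with $\mathsf E(0)=\mathcal E_\sigma(A,B)$ cannot remain at rest on any interval $[0,T]$.
\end{remark}

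Finally, for $K>0$ let
\[
\gamma_K=\min_{|r|\le a}\Big\{\Phi(r)+\frac{(a-r)^2}{2K}\Big\}.
\]

\begin{theorem}[Sharpness of the threshold]\label{T3}
Assume {\rm(A1)--(A2)} and let $K>0$.
\begin{itemize}
\item[\rm(i)] $\gamma_K=\sigma$ for $K\le K_c$, and $\gamma_K<\sigma$ for $K>K_c$.
\item[\rm(ii)] The limit in Theorem \ref{T1} satisfies $\mathsf E(t)\ge\mathcal E_{\gamma_K}(A(t),B(t))$ for all $t$. At almost every time of equality, $\delta\mathcal E_{\gamma_K}(X)=\mathcal F(X)$ for all tangential $X$.
\item[\rm(iii)] For $K>K_c$ there are data satisfying {\rm(A2)} such that $\mathsf E(t)<\mathcal E_\sigma(A(t),B(t))$ for all small $t$. Thus Theorem \ref{T2} fails for every $K>K_c$.
\end{itemize}
\end{theorem}

\section{Basic Properties of Global Weak Solutions}

In this section $K\ge0$ is arbitrary. We drop the index $\e$ from the solution when no confusion can arise.

\subsection{The stress identity}

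On $\Gamma$ define
\[
p_\e=\frac{\chi(K)}2|\psi-\vp|^2,\qquad b_\e=\frac\e2|\nabla_\Gamma\vp|^2+\frac{W(\vp)}\e-\frac\e2|\dn\vp|^2 .
\]
For a vector field $X$, set
\[
\mathcal D_\e(X)=\int_\Omega(e_\e I-N_\e):\nabla X+\int_\Gamma\big((e_\e^\Gamma+p_\e)P-N_\e^\Gamma\big):\nabla_\Gamma X_\tau .
\]
Let $\mathcal F_\e(X)$ be given by \eqref{work} for the solution at level $\e$, with the trace $\vp|_\Gamma$ in place of $\psi$ in the second integral.

\begin{lemma}
For almost every $t$ and every $X$,
\begin{equation}\label{ID}
\mathcal D_\e(X)=\mathcal F_\e(X)+\int_\Gamma b_\e\,X\cdot\n .
\end{equation}
Moreover, $|\mathcal D_\e(X)|\le C_XE_\e(\bvp)$ and $|\mathcal F_\e(X)|\le C_X\|\bmu\|_{\mathcal H^1}$.
\end{lemma}

\begin{proof}
Since $\vp\in H^2$ and $W'(\vp)\in L^2$, the tensor $e_\e I-N_\e$ belongs to $W^{1,1}(\Omega)$. Its divergence is $\mu\nabla\vp$. Hence
\[
\int_\Omega(e_\e I-N_\e):\nabla X=-\int_\Omega\mu X\cdot\nabla\vp+\int_\Gamma\big(b_\e X\cdot\n-\e\dn\vp\,X_\tau\cdot\nabla_\Gamma\vp\big).
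\]
In the same way,
\[
\int_\Gamma(e^\Gamma_\e P-N^\Gamma_\e):\nabla_\Gamma X_\tau=-\int_\Gamma(\theta-\e\dn\vp)\,X_\tau\cdot\nabla_\Gamma\psi .
\]
The transmission condition gives $\e\dn\vp\,\nabla_\Gamma(\psi-\vp)=\nabla_\Gamma p_\e$, both sides being zero if $K=0$. Adding the two identities and integrating by parts proves \eqref{ID}. The bounds follow from $|\vp|,|\psi|\le1$ and the trace theorem.
\end{proof}

\subsection{Compactness}

We have $\int_\Omega|\nabla\Phi(\vp_\e)|+\int_\Gamma|\nabla_\Gamma\Phi(\psi_\e)|\le E_\e(\bvp_\e)\le C$, and $\Phi$ is continuous and strictly increasing on $[-1,1]$. So all $\bvp_\e(t)$ lie in one compact subset of $\mathcal L^2$. On this set the topologies of $\mathcal L^2$ and $(\mathcal H^1)'$ agree. By \eqref{EE}, the functions $\bvp_\e$ are uniformly $\frac12$-H\"older continuous with values in $(\mathcal H^1)'$.

The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([0,T];\mathcal L^2)$ for every $T$. Since $\int_\Omega W(\vp_\e)+\int_\Gamma W(\psi_\e)\le C\e$, the limit takes only the values $\pm a$. It has bounded variation at every time. By Helly's theorem we may assume that the nonincreasing functions $E_\e(\bvp_\e(\cdot))$ converge everywhere.

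\begin{lemma}\label{mu}
For $0<t_0<T$ and small $\e$ in the subsequence,
\[
\int_0^T\|\bmu_\e\|_{\mathcal H^1}^2\le C(T),\qquad\int_{t_0}^T\|\bmu_\e\|_{\mathcal L^\infty}^2\le\frac{C(t_0,T)}\e .
\]
\end{lemma}

\begin{proof}
The gradients are bounded by \eqref{EE}, so the first estimate concerns the means. By (A2), the limit $\vp(t)$ is not constant for any $t$. Since $\vp([0,T])$ is compact in $L^2$, there are finitely many fields $X_j$, compactly supported in $\Omega$, such that
\[
\max_j\int_\Omega\vp_\e(t)\dv X_j\ge1\qquad\text{for all }t\in[0,T]\text{ and all small }\e .
\]
Using these fields in \eqref{ID}, together with Poincar\'e's inequality, bounds the mean of $\mu_\e$ by $C(1+\|\nabla\mu_\e\|_{L^2})$. The limit $\psi(t)$ is not constant either, and $\Gamma$ is connected. The same argument with tangential fields bounds the mean of $\theta_\e$ by $C(1+\|\mu_\e\|_{H^1}+\|\nabla_\Gamma\theta_\e\|_{L^2})$.

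For the second estimate let $\mathbf z=h^{-1}(\bvp_\e(\cdot+h)-\bvp_\e)$. Test the equations for $\mathbf z$ with the inverse Laplacians of its components. The coupling term has a favourable sign, and $W''\ge W''(0)$. Therefore
\[
\frac12\frac d{dt}\|\mathbf z\|_*^2+\e\|\nabla\mathbf z\|^2_{\mathcal L^2}\le\frac C\e\|\mathbf z\|_{\mathcal L^2}^2
\le\frac\e2\|\nabla\mathbf z\|_{\mathcal L^2}^2+\frac C{\e^3}\|\mathbf z\|_*^2 .
\]
By \eqref{EE}, $\int_0^T\|\mathbf z\|_*^2\le C$. Multiplying by $t$, integrating and letting $h\to0$ gives
\[
\int_0^Tt\,\|\nabla\partial_t\bvp_\e\|_{\mathcal L^2}^2\le C\e^{-4}.
\]
Elliptic regularity then yields $\int_{t_0}^T\|\bmu_\e\|_{\mathcal H^3}^2\le C\e^{-4}$. The claim follows from Agmon's inequality $\|f\|_{L^\infty}\le C\|f\|_{H^1}^{3/4}\|f\|_{H^3}^{1/4}$ and H\"older's inequality in time.
\end{proof}

\subsection{Separation from pure states}

\begin{lemma}\label{Lp}
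For $2\le p\le\infty$ and almost every $t$,
\[
\big\|(\pm\bvp_\e-a)^+\big\|_{\mathcal L^p}\le\lambda^{-2}\e\,\|\bmu_\e\|_{\mathcal L^p}.
\]
\end{lemma}

\begin{proof}
Let $p<\infty$ and $h(r)=((r-a)^+)^{p-1}$. Multiply the equation for $\mu$ by $h(\vp)$ and the equation for $\theta$ by $h(\psi)$, and add. The gradient terms are nonnegative. So is the coupling term $\int_\Gamma\e\dn\vp\,(h(\psi)-h(\vp))$. Now use \eqref{Wb} and H\"older's inequality. The other sign is symmetric, and the case $p=\infty$ follows in the limit.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Lemma \ref{mu} gives the weak convergence of $\bmu_\e$, after a diagonal extraction. The linear equations pass to the limit, and \eqref{EI} follows from \eqref{EE} by lower semicontinuity. Estimate \eqref{sep} follows from Lemmas \ref{mu} and \ref{Lp}.
\end{proof}

\section{The Boundary Layer}

Throughout this section $0\le K<K_c$ and time is frozen. A \emph{state} is a pair $\bvp\in\mathcal H^2$, $\bmu\in\mathcal H^1\cap\mathcal L^\infty$ that satisfies the equations defining $\mu$ and $\theta$ and the transmission condition. Identity \eqref{ID} and Lemma \ref{Lp} hold for every state. We speak of an \emph{$L$-state} if in addition
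\[
E_\e(\bvp)\le L,\qquad\|\bmu\|_{\mathcal H^1}+\e^{1/2}\|\bmu\|_{\mathcal L^\infty}\le L .
\]

\begin{proposition}\label{key}
There is $C_*=C_*(W,K,\Omega)$, with $C_*=1$ for $K=0$, that has the following property. Fix $L$ and a Lipschitz function $\zeta\ge0$ on $\Gamma$. As $\e\to0$, uniformly over all $L$-states,
\begin{align}
&\e\int_\Gamma|\dn\vp|^2\le C_L,\label{k1}\\
&\int_\Gamma\zeta\,b_\e\le C_*\int_\Gamma\zeta\,e_\e^\Gamma+o(1),\label{k2}\\
&\int_\Omega(\tr N_\e-e_\e)^++\int_\Gamma(\tr N^\Gamma_\e-e^\Gamma_\e)^+=o(1).\label{k3}
\end{align}
\end{proposition}

\subsection{Rescaled states}

Put $\Omega_\e=\Omega/\e$ and $\Gamma_\e=\Gamma/\e$, and let
\[
u(y)=\vp(\e y),\quad U(y)=\psi(\e y),\quad g(y)=\e\mu(\e y),\quad g_\Gamma(y)=\e\theta(\e y).
\]
Then
\begin{equation}\label{sc}
-\Delta u+W'(u)=g,\qquad K\dn u=U-u,\qquad-\Delta_\Gamma U+W'(U)=g_\Gamma-\e\dn u .
\end{equation}
We write $e(U)=\frac12|\nabla_\Gamma U|^2+W(U)$ and
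\[
\Omega_R(y)=\Omega_\e\cap B_R(y),\qquad\Gamma_R(y)=\Gamma_\e\cap B_R(y),\qquad
\rho=\e+\|g\|_{L^\infty}+\|g_\Gamma\|_{L^\infty}.
\]
For $L$-states, $\rho\le CL\e^{1/2}+\e\to0$.

\begin{lemma}\label{reg}
If $\rho$ is small, then $|u|,|U|\le a+\rho/\lambda^2$, and the $C^{1,1/4}$ norms of $u$ and $U$ are bounded by a constant depending only on $W$, $K$ and $\Omega$.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{Lp}. It shows that $W'(u)$ and $W'(U)$ are bounded. Since $\dn u\in H^{1/2}\subset L^4$, we get $U\in W^{2,4}$ and then $u\in W^{2,4}$. Let $[\,\cdot\,]$ denote the supremum of the $W^{2,4}$ norms over unit balls. Local elliptic estimates, whose constants do not depend on $\e$, give
\[
[u]\le C(1+[U])\le C(1+\e\|\nabla u\|_{L^\infty})\le C(1+\e[u]).
\]
The last term can be absorbed, and $W^{2,4}\subset C^{1,1/4}$.
\end{proof}

Consider a sequence of states with $\rho\to0$, recentred at arbitrary points and rotated. By Lemma \ref{reg}, a subsequence converges in $C^1_{\rm loc}$. The limit satisfies $|u|\le a$ and $\Delta u=W'(u)$, either in $\R^d$ or in a half-space. In the second case, $K\dn u=U-u$ and $\Delta U=W'(U)$ on the boundary hyperplane. Arguing by contradiction, we obtain the following statements. Part (a) uses Lemma \ref{modica} and part (b) uses Lemma \ref{half}.

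\begin{lemma}\label{cell}
{\rm(a)} For every $\delta>0$ there is $R$ such that, if $\rho\le1/R$, then $\frac12|\nabla u|^2-W(u)\le\delta$ at all points at distance at least $R$ from $\Gamma_\e$, and $\frac12|\nabla_\Gamma U|^2-W(U)\le\delta$ on $\Gamma_\e$.

{\rm(b)} For all $R,\eta>0$ there is $R'$ such that, if $\rho\le1/R'$, $y\in\Gamma_\e$ and $\int_{\Gamma_{R'}(y)}e(U)\le1/R'$, then $\big||u|-a\big|<\eta$ in $\Omega_R(y)$.
\end{lemma}

\subsection{The normal stress}

For $K>0$, the term $|\nabla_\Gamma\vp|^2$ in $b_\e$ has the wrong sign. The next lemma shows that it is small compared with $|\dn\vp|^2$, up to terms that we control.

\begin{lemma}\label{tang}
Let $0<K<K_c$ and $\delta>0$. There is $R\ge1$ such that, if $\rho\le1/R$, then for all $y\in\Gamma_\e$,
\begin{align*}
\int_{\Gamma_1(y)}|\nabla_\Gamma u|^2\le{}&\delta\int_{\Gamma_R(y)}\frac{|\dn u(z)|^2}{(1+|z-y|)^d}\,dS(z)+R\int_{\Gamma_R(y)}e(U)\\
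&+R\int_{\Omega_R(y)}\Big(g^2+\big((|u|-a)^+\big)^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
Suppose that the inequality fails for $R=j$, $j=1,2,\dots$. Recentre so that $y=0$, and let $s_j^2>0$ be the left-hand side. By Lemma \ref{reg}, $s_j$ is bounded. Hence $\int_{\Gamma_j(0)}e(U_j)\le s_j^2/j\to0$. Along a subsequence, $U_j$ converges locally uniformly to a well, which we may take to be $a$. By Lemma \ref{half}, $u_j\to a$ locally uniformly.

The functions $v_j=(a-u_j)/s_j$ satisfy
\[
-\Delta v_j+c_jv_j=-g_j/s_j,\qquad K\dn v_j+v_j=h_j:=(a-U_j)/s_j,
\]
where $c_j=W'(u_j)/(u_j-a)\to\lambda^2$ locally uniformly. The failure of the inequality implies
\[
g_j/s_j\to0\ \text{ and }\ v_j^-\to0\ \text{ in }L^2_{\rm loc},\qquad h_j\to0\ \text{ in }H^1_{\rm loc},
\]
and also
\begin{equation}\label{growth}
\int_{\Gamma_j(0)}(1+|z|)^{-d}|\dn v_j|^2\le1/\delta .
\end{equation}
In particular, $v_j=h_j-K\dn v_j$ is bounded in $L^2(\Gamma_1(0))$.

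We apply Lemma \ref{harnack}. Its first part shows that $v_j^-\to0$ locally uniformly. Its second part, applied to $v_j$ plus a constant that tends to zero, shows that $v_j$ is locally bounded. Then $v_j$ is bounded in $H^2_{\rm loc}$ up to the boundary. After flattening the boundary, the traces of $\nabla v_j$ converge strongly in $L^2_{\rm loc}$ along a subsequence.

The limit $v\ge0$ solves $\Delta v=\lambda^2v$ in a half-space, with $K\dn v+v=0$ on its boundary. Its tangential gradient has $L^2$ norm one on the unit disc of the boundary. By \eqref{growth}, $(1+|z|)^{-d}v^2$ is integrable over the boundary. Lemma \ref{linear} says that $v$ is constant there, which is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of \eqref{k1} and \eqref{k2}]
Identity \eqref{ID}, with a field equal to $\n$ on $\Gamma$, gives
\begin{equation}\label{rellich}
\Big|\int_\Gamma b_\e\Big|\le C_L .
\end{equation}
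If $K=0$, then $b_\e=e_\e^\Gamma-\frac\e2|\dn\vp|^2$, and both claims follow.

Let $K>0$, and fix $\lambda_1$ with $\lambda<\lambda_1<1/K$. For small $\rho$ we have $W''\le\lambda_1^2$ on an interval containing $\pm a$ and the range of $\vp$. Let $\beta\in\{\pm a\}$ be the well nearest to $\psi(x)$. Then, at $x\in\Gamma$,
\[
2W(\vp)\le\lambda_1^2(\vp-\beta)^2,\qquad|\vp-\beta|\le\e K|\dn\vp|+C\sqrt{W(\psi)} .
\]
Since $\lambda_1K<1$, there is $\kappa=\kappa(W,K)>0$ such that
\begin{equation}\label{bpt}
b_\e\le\frac\e2|\nabla_\Gamma\vp|^2-2\kappa\e|\dn\vp|^2+Ce_\e^\Gamma .
\end{equation}

There are constants $c_0,C_0>0$, depending only on $\Gamma$, such that for all $z\in\Gamma_\e$,
\[
\HH^{d-1}(\Gamma_1(z))\ge c_0,\qquad\int_{\Gamma_\e}(1+|z-y|)^{-d}\,dS(y)\le C_0 .
\]
Apply Lemma \ref{tang} with $\delta=2\kappa c_0/C_0$. Multiply by $\zeta(\e y)$, integrate over $y\in\Gamma_\e$, and use Fubini's theorem. Replacing $\zeta(\e y)$ by $\zeta(\e z)$ costs at most $R\e\operatorname{Lip}\zeta$. In the original variables the result is
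\begin{equation}\label{tg}
\frac\e2\int_\Gamma\zeta|\nabla_\Gamma\vp|^2\le\kappa\e\int_\Gamma\zeta|\dn\vp|^2+C\int_\Gamma\zeta e_\e^\Gamma+r_\e(\zeta),
\end{equation}
where $C$ depends only on $W$, $K$ and $\Omega$, and
\begin{align*}
r_\e(\zeta)={}&C\|\zeta\|_{L^\infty}\int_{\{\dist(x,\Gamma)<R\e\}}\Big(\mu^2+\e^{-2}\big((|\vp|-a)^+\big)^2\Big)\\
&+C\e\operatorname{Lip}\zeta\int_\Gamma\big(\e|\nabla\vp|^2+e_\e^\Gamma\big).
\end{align*}
By Lemma \ref{Lp} with $p=4$ and the embedding $\mathcal H^1\subset\mathcal L^4$, the first integral is at most $C_L\e^{1/2}$. Combining \eqref{bpt} and \eqref{tg}, we obtain
\begin{equation}\label{comb}
\int_\Gamma\zeta b_\e+\kappa\e\int_\Gamma\zeta|\dn\vp|^2\le C_*\int_\Gamma\zeta e_\e^\Gamma+r_\e(\zeta).
\end{equation}

Take $\zeta=1$ first, so that the second term of $r_\e$ is absent. Then \eqref{rellich} and \eqref{comb} give \eqref{k1}, and \eqref{tg} gives $\e\int_\Gamma|\nabla\vp|^2\le C_L$. It follows that $r_\e(\zeta)\to0$ for every Lipschitz $\zeta$. Now \eqref{comb} gives \eqref{k2}.
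\end{proof}

\subsection{The discrepancy}

\begin{proof}[\bf Proof of \eqref{k3}]
Write $\xi=\tr N_\e-e_\e=\frac\e2|\nabla\vp|^2-\e^{-1}W(\vp)$. Fix $\eta\in(0,a/2)$ and $\delta>0$. For small $\e$, Lemma \ref{reg} gives $|\vp|\le a+\eta$ and $\e|\nabla\vp|\le C$. We divide $\Omega$ into three parts.

\emph{Near the wells.} Let $h$ be odd and continuous, linear on $[0,a-\eta]$, and equal to $r-a$ for $r\ge a-\eta$. Then $W'h\ge0$ and $|h(\vp)|\le\eta$. Also $|h'|\le2\eta/a$ on $(-a+\eta,a-\eta)$. Testing the equation for $\mu$ with $h(\vp)$ gives
\[
\int_{\{|\vp|>a-\eta\}}\e|\nabla\vp|^2\le C\eta\Big(L+\int_\Omega|\mu|+\int_\Gamma\e|\dn\vp|\Big)\le C_L\eta .
\]

\emph{The transition region away from the wall.} The set $\{|\vp|\le a-\eta\}$ has measure at most $C_\eta L\e$. Let $R$ be given by Lemma \ref{cell}(a). At distance at least $R\e$ from $\Gamma$ we have $\xi\le\delta/\e$. This part therefore contributes at most $C_\eta L\delta$ to $\int\xi^+$.

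\emph{The transition region near the wall.} Suppose $|\vp(x)|\le a-\eta$ and $\dist(x,\Gamma)<R\e$. By Lemma \ref{cell}(b), the point $y\in\Gamma_\e$ nearest to $x/\e$ satisfies $\int_{\Gamma_{R'}(y)}e(U)>1/R'$. Since $\int_{\Gamma_\e}e(U)\le L\e^{2-d}$, Fubini's theorem shows that these $y$ form a set of measure $O(\e^{2-d})$. So the points $x$ form a set of volume $O(\e^2)$. Since $\xi\le C/\e$, they contribute $O(\e)$.

Letting $\e\to0$, then $\delta\to0$, and then $\eta\to0$ proves the bulk part of \eqref{k3}. On $\Gamma$ only the first two steps are needed. The forcing there is $\theta-\e\dn\vp$, which is bounded in $L^1(\Gamma)$.
\end{proof}

\section{Sharp Interface Limit}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Fix $T$. Let $Z_{\e,L}$ be the set of $t\in(0,T)$ at which the solution is not an $L$-state. For large $L$, Lemma \ref{mu} and Chebyshev's inequality give $|Z_{\e,L}|\le t_0+C(t_0,T)L^{-2}$ for every $t_0\in(0,T)$. Hence
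\begin{equation}\label{bad}
\lim_{L\to\infty}\ \limsup_{\e\to0}|Z_{\e,L}|=0 .
\end{equation}
The densities are bounded in $L^\infty(0,+\infty;L^1)$. So, along a subsequence, they converge weakly star to bounded measurable families of measures.

\emph{Step 1: energy and traces.} Outside $Z_{\e,L}$, estimate \eqref{k1} gives
\[
\int_\Gamma p_\e=\frac{K\e^2}2\int_\Gamma|\dn\vp_\e|^2\le C_L\e .
\]
At all times $\int_\Gamma p_\e$ is bounded by the initial energy. By \eqref{bad}, $p_\e\to0$ in $L^1(\Gamma\times(0,T))$. This proves (i) and the convergence $\vp_\e|_\Gamma\to\psi$. In the same way, \eqref{k3} gives the two trace inequalities in (ii).

\emph{Step 2: compatibility.} The matrix
\[
\begin{pmatrix}N_\e&\nabla\Phi(\vp_\e)\\ \nabla\Phi(\vp_\e)^T&2e_\e-\tr N_\e\end{pmatrix}
\]
is the tensor square of the vector $\big(\sqrt\e\,\nabla\vp_\e,\sqrt{2W(\vp_\e)/\e}\big)$. So it is positive semidefinite. By Step 1 and \eqref{gauss}, in $L^1(0,T)$,
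\[
\int_\Omega X\cdot\nabla\Phi(\vp_\e)=\int_\Gamma\Phi(\vp_\e)X\cdot\n-\int_\Omega\Phi(\vp_\e)\dv X
\ \longrightarrow\ -\sigma\int_SX\cdot\nu\,d\HH^{d-1}.
\]
This proves the bulk part of (iii). The surface part is the same, without a boundary term.

\emph{Step 3: the variational inequality.} Let $X$ be inward and put $\zeta=-X\cdot\n$. By \eqref{ID},
\[
J_\e(t):=\mathcal D_\e(X)+C_*\int_\Gamma\zeta e^\Gamma_\e-\mathcal F_\e(X)=\int_\Gamma\zeta\,(C_*e_\e^\Gamma-b_\e).
\]
The first expression and Lemma \ref{mu} show that $J_\e$ is bounded in $L^2(0,T)$. The second expression and \eqref{k2} show that $J_\e\ge-o(1)$ uniformly outside $Z_{\e,L}$. Thus \eqref{bad} gives
\[
\liminf_{\e\to0}\int_0^Tf(t)J_\e(t)\,dt\ge0\qquad\text{for every continuous }f\ge0 .
\]
All terms of the first expression converge weakly in time. For $\mathcal F_\e$, this follows from the weak convergence of $\bmu_\e$ and the strong convergence of $\vp_\e$, $\psi_\e$ and $\vp_\e|_\Gamma$. So \eqref{GT} holds for almost every $t$. Using a countable $C^2$-dense set of inward fields makes the exceptional set independent of $X$. This proves (iv).

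\emph{Step 4: tangency to the wall.} Let $\mathrm d=\dist(\cdot,\Gamma)$, and let $k\in C_c^\infty(\R)$ equal $1$ near $0$. For small $\delta$, the field $X_\delta=\mathrm d\,k(\mathrm d/\delta)\nabla\mathrm d$ is smooth and vanishes on $\Gamma$. So equality holds for it in \eqref{GT}. As $\delta\to0$, we have $X_\delta\to0$ uniformly, and $\nabla X_\delta\to\mathbf 1_\Gamma\,\n\otimes\n$ pointwise and boundedly. Hence $\mathcal F(X_\delta)\to0$, and
\[
\int_\Gamma d\,(e_t-\n\cdot N_t\n)=0 .
\]
Since $N_t\ge0$ and $\tr N_t\le e_t$, this forces $N_t=\n\otimes\n\,e_t$ on $\Gamma$. The proof of (ii) is complete.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{C1}]
The argument is the one of \cite{LM}. By (iii), $N_t$ and $\omega_t$ are absolutely continuous with respect to $e_t$. Denote their densities by $N$ and $-w\nu$, where $w\ge0$ and $|\nu|=1$. With $\vartheta=\nu\cdot N\nu$, positive semidefiniteness gives
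\[
w^2\le\vartheta\,(2-\tr N)\le\vartheta\,(2-\vartheta)\le1 .
\]
Thus $e_t\ge\sigma\HH^{d-1}\llcorner S$. If $w=1$, then $\vartheta=\tr N=1$, that is, $N=\nu\otimes\nu$. The same holds on $\Gamma$. By (i) we get $\mathsf E\ge\mathcal E_\sigma$. In the case of equality $w=1$ almost everywhere, and \eqref{GT} becomes \eqref{BV}.
\end{proof}

\section{Beyond the Threshold}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
(i) By \eqref{Wb}, $\sigma-\Phi(r)\le\frac\lambda2(a-r)^2$ on $[-a,a]$. The ratio of the two sides tends to $1$ as $r\uparrow a$. So $\gamma_K<\sigma$ holds exactly when $1/K<\lambda$.

(ii) We first prove a lower bound for any sequence $\bvp_\e$ of bounded energy that converges in $\mathcal L^2$ to the pair of phases $(A,B)$. Apply Lemma \ref{lsc} to $v_\e=\Phi(\vp_\e)$, with $f(x,s)=-|s-\sigma\mathbf 1_A|_\Gamma(x)|$. It gives
\[
\int_\Omega e_\e\ge\int_\Omega|\nabla v_\e|\ge\sigma\HH^{d-1}(\partial^*A)+\int_\Gamma\big|\Phi(\vp_\e)-\sigma\mathbf 1_A|_\Gamma\big|-o(1).
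\]
Since $\psi_\e\to\psi$ in $L^2$, we may replace $\psi_\e$ by $\psi$ in $\int_\Gamma p_\e$, with an error $o(1)$. At points of $M$, for all $r\in[-1,1]$,
\[
\big|\Phi(r)-\sigma\mathbf 1_A|_\Gamma\big|+\frac{(\psi-r)^2}{2K}\ge\gamma_K .
\]
Indeed, $W$ is even, and projecting $r$ onto $[-a,a]$ does not increase either term. Lower semicontinuity of the total variation of $\Phi(\psi_\e)$ handles the surface energy. Altogether,
\begin{equation}\label{liminf}
\liminf_{\e\to0}E_\e(\bvp_\e)\ge\mathcal E_{\gamma_K}(A,B).
\end{equation}

Now let $t$ be a time of equality, and let $\Psi_s$ be the flow of a tangential field $X$. Put
\[
j_\e(s)=E_\e(\bvp_\e(t)\circ\Psi_s^{-1}),\qquad j(s)=\mathcal E_{\gamma_K}(\Psi_sA(t),\Psi_sB(t)).
\]
A change of variables shows that $j_\e'(0)=\mathcal D_\e(X)$, that $j'(0)=\delta\mathcal E_{\gamma_K}(X)$, and that $|j_\e''|\le C_X$ for $|s|\le1$. We have $j_\e(0)\to j(0)$, and $\liminf j_\e(s)\ge j(s)$ by \eqref{liminf}. Hence
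\[
\liminf_{\e\to0}\,s\,j_\e'(0)\ge j(s)-j(0)-C_Xs^2 .
\]
Dividing by $s$ and letting $s\to0^\pm$ shows that $\mathcal D_\e(X)\to\delta\mathcal E_{\gamma_K}(X)$ at time $t$.

By \eqref{ID}, $\mathcal D_\e(X)=\mathcal F_\e(X)$. The left-hand side is uniformly bounded, and the right-hand side converges weakly in $L^2(0,T)$ to $\mathcal F(X)$. The two limits therefore agree at almost every time of equality. A countable dense set of fields completes the proof.

(iii) Let $A_0$ be a ball with closure in $\Omega$, and let $B_0$ be a small geodesic ball in $\Gamma$. Then $M=B_0$. Take the usual one-dimensional optimal profiles across $\partial A_0$ and $\partial B_0$, cut off so that they equal $\pm a$ away from these interfaces.

Since $K>K_c$, the minimum defining $\gamma_K$ is attained at some $r_*<a$. Let $q$ solve $q'=-\sqrt{2W(q)}$ with $q(0)=r_*$. Let $\zeta:\Gamma\to[0,1]$ be smooth, and let $\pi$ be the nearest-point projection onto $\Gamma$. In a fixed thin collar of $\Gamma$, add to the bulk profile the layer
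\[
\zeta(\pi x)\,\big(q(\mathrm d(x)/\e)+a\big),
\]
cut off at the inner edge of the collar. These data satisfy (A2).

The limit of the layer energy plus $\int_\Gamma p_\e$ is the integral over $\Gamma$ of a function bounded independently of $\zeta$. This function equals $\gamma_K$ at points of $B_0$ where $\zeta=1$. It vanishes at points outside $B_0$ where $\zeta=0$. Choose $\zeta$ equal to $\mathbf 1_{B_0}$ outside a set of sufficiently small measure. Since $\gamma_K<\sigma$, we obtain $\mathsf E(0)<\mathcal E_\sigma(A_0,B_0)$.

By \eqref{gauss}, $\mathcal E_\sigma$ is lower semicontinuous under $\mathcal L^1$ convergence of the phases. The limit $\bvp$ is continuous in time, and $\mathsf E(t)\le\mathsf E(0)$. So $\mathsf E(t)<\mathcal E_\sigma(A(t),B(t))$ for all small $t$. By the proof of Corollary \ref{C1}, this is incompatible with (i) and (iii) of Theorem \ref{T2}.
\end{proof}

\appendix
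\section{Appendix}

\subsection{Useful tools}

\begin{lemma}[Modica \cite{Mo85}]\label{modica}
If $\Delta u=W'(u)$ in $\R^k$ and $|u|\le a$, then $|\nabla u|^2\le2W(u)$.
\end{lemma}

\begin{lemma}[{\cite[Proposition 1.2]{Mo87}}]\label{lsc}
Let $f:\Gamma\times\R\to\R$ be a Borel function that is $1$-Lipschitz in its second argument, with $f(\cdot,0)$ bounded. Then $v\mapsto\int_\Omega|Dv|+\int_\Gamma f(x,v|_\Gamma)$ is lower semicontinuous on $BV(\Omega)$ with respect to $L^1$ convergence.
\end{lemma}

\begin{lemma}\label{harnack}
Let $K>0$, $d\le3$ and $R\ge1$, and let $\e$ be small. Suppose that $-\Delta v+cv=f$ in $\Omega_{2R}(y)$ and $K\dn v+v=h$ on $\Gamma_{2R}(y)$, where $y\in\Gamma_\e$ and $c$ is bounded. Put $D=\|f\|_{L^2}+\|h\|_{H^1}$. Then
\[
\sup_{\Omega_R(y)}v^-\le C\big(\|v^-\|_{L^2(\Omega_{2R}(y))}+D\big).
\]
If $v\ge0$, then
\[
\sup_{\Omega_R(y)}v\le C\Big(\inf_{\Omega_R(y)}v+D\Big).
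\]
The constant depends only on $R$, $K$ and $\|c\|_{L^\infty}$. The same statements hold in a half-space.
\end{lemma}

\begin{proof}
Subtract an $H^2$ lifting of $h$. It is bounded by $CD$, since $H^2\subset L^\infty$. Multiplication by a smooth positive function turns the homogeneous Robin condition into a Neumann condition. Even reflection in boundary normal coordinates then gives an equation in divergence form, with bounded coefficients and right-hand side in $L^2$. Since $2>d/2$, Theorems 8.17 and 8.18 of \cite{GT} apply.
\end{proof}

\subsection{Two Liouville theorems in a half-space}

Let $\R^d_+=\{x=(x',x_d):x_d>0\}$, so that $\dn=-\partial_d$.

\begin{lemma}\label{half}
Let $0\le K<K_c$. Suppose that $u\in C^{1,1/4}(\overline{\R^d_+})$ satisfies $|u|\le a$ and $\Delta u=W'(u)$, with $K\dn u=a-u$ on $\{x_d=0\}$. Then $u\equiv a$. By symmetry, the same holds with $-a$ in place of $a$.
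\end{lemma}

\begin{proof}
We use the sliding method \cite{BN}. For small $\delta>0$ put $r_\delta=a-(1+K)\sqrt\delta/(1-K\lambda)$. By \eqref{Wb},
\begin{equation}\label{strict}
K\sqrt{2W(r)+\delta}<a-r\qquad\text{for }-a\le r\le r_\delta .
\end{equation}
Let $q$ solve $q'=-\sqrt{2W(q)+\delta}$ with $q(0)=-a$. Define $s_\delta>0$ by $q(-s_\delta)=r_\delta$. Note that $q''=W'(q)$. The function
\[
m(s)=\inf_{0\le x_d\le s}\big(u(x)-q(x_d-s)\big),\qquad0\le s\le s_\delta,
\]
is continuous, and $m(0)\ge0$. We claim that $m$ never vanishes.

Suppose $m(s)=0$. Replace $u$ by a limit of horizontal translates, which solves the same problem. We may then assume that the infimum is attained at a point $x$. There are three cases.

If $x_d=0$, then $\partial_du(x)\ge q'(-s)$. For $s=0$ this follows from $u\ge-a$. The boundary condition and \eqref{strict} give
\[
K\partial_du(x)=q(-s)-a<Kq'(-s),
\]
which is impossible.

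If $0<x_d<s$, the strong maximum principle gives $u=q(\cdot-s)$ in the whole slab. This leads back to the first case.

If $x_d=s>0$, then $u$ attains the value $-a$ at an interior point. Hence $u\equiv-a$, which violates the boundary condition.

So $m(s_\delta)>0$. As $\delta\to0$, the Cauchy data of $q(\cdot-s_\delta)$ at $0$ tend to $(a,0)$. Therefore $s_\delta\to\infty$ and $q(\cdot-s_\delta)\to a$ locally uniformly. We conclude that $u\ge a$.
\end{proof}

\begin{lemma}\label{linear}
Let $K>0$. Suppose that $v\ge0$ solves $\Delta v=\lambda^2v$ in $\R^d_+$, with $K\dn v+v=0$ on $\{x_d=0\}$. If $(1+|x'|)^{-d}v(x',0)^2$ is integrable, then $v(\cdot,0)$ is constant.
\end{lemma}

\begin{proof}
This is the classical argument of Choquet and Deny. By Harnack's inequality, the nonnegative solutions with $v(0)=1$ form a compact convex set for locally uniform convergence. Each of them satisfies $v(\cdot+z)\le C_zv$ for every horizontal vector $z$, because the Harnack constant is uniform along and away from the boundary.

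An extreme point is therefore proportional to each of its horizontal translates. So its boundary values are $e^{\xi\cdot x'}$ for some $\xi\in\R^{d-1}$. By Choquet's theorem \cite{Ph},
\[
v(x',0)=\int e^{\xi\cdot x'}\,d\varpi(\xi)
\]
for a finite nonnegative measure $\varpi$. If $\varpi$ charged $\R^{d-1}\setminus\{0\}$, then $v(\cdot,0)$ would grow exponentially in an open cone. The integrability assumption excludes this.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} H. Abels, J. Kampmann, On the sharp interface limit of a model for phase separation on biological membranes, preprint, 2018.
\bibitem{ABS} G. Alberti, G. Bouchitt\'e, P. Seppecher, Phase transition with the line-tension effect, Arch. Ration. Mech. Anal. 144 (1998), 1--46.
\bibitem{ABC} N.\,D. Alikakos, P.\,W. Bates, X. Chen, Convergence of the Cahn--Hilliard equation to the Hele-Shaw model, Arch. Ration. Mech. Anal. 128 (1994), 165--205.
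\bibitem{AS} L. Ambrosio, H.\,M. Soner, A measure theoretic approach to higher codimension mean curvature flows, Ann. Sc. Norm. Super. Pisa Cl. Sci. 25 (1997), 27--49.
\bibitem{BN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{Cahn} J.\,W. Cahn, Critical point wetting, J. Chem. Phys. 66 (1977), 3667--3672.
\bibitem{CH} J.\,W. Cahn, J.\,E. Hilliard, Free energy of a nonuniform system I, J. Chem. Phys. 28 (1958), 258--267.
\bibitem{Chen} X. Chen, Global asymptotic limit of solutions of the Cahn--Hilliard equation, J. Differential Geom. 44 (1996), 262--311.
\bibitem{CFW} P. Colli, T. Fukao, H. Wu, On a transmission problem for equation and dynamic boundary condition of Cahn--Hilliard type with nonsmooth potentials, Math. Nachr. 293 (2020), 2051--2081.
\bibitem{CKSS} P. Colli, P. Knopf, G. Schimperna, A. Signori, Two-phase flows through porous media described by a Cahn--Hilliard--Brinkman model with dynamic boundary conditions, J. Evol. Equ. 24 (2024).
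\bibitem{GT} D. Gilbarg, N.\,S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{HS} S. Hensel, K. Stinson, Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow, Arch. Ration. Mech. Anal. 248 (2024).
\bibitem{KL} P. Knopf, K.\,F. Lam, Convergence of a Robin boundary approximation for a Cahn--Hilliard system with dynamic boundary conditions, Nonlinearity 33 (2020), 4191--4235.
\bibitem{KPSY} P. Knopf, A. Poiatti, J. Stange, S. Yayla, Long-time dynamics of a bulk-surface convective Cahn--Hilliard system: pullback attractors and convergence to equilibrium, arXiv:2603.10923.
\bibitem{Le} N.\,Q. Le, A Gamma-convergence approach to the Cahn--Hilliard equation, Calc. Var. Partial Differential Equations 32 (2008), 499--522.
\bibitem{LW} C. Liu, H. Wu, An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis, Arch. Ration. Mech. Anal. 233 (2019), 167--247.
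\bibitem{LM} S. Luckhaus, L. Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions, Arch. Ration. Mech. Anal. 107 (1989), 71--83.
\bibitem{LvWu} M. Lv, H. Wu, Separation property and asymptotic behavior for a transmission problem of the bulk-surface coupled Cahn--Hilliard system with singular potentials and its Robin approximation, arXiv preprint, July 2024.
\bibitem{Mo85} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.
\bibitem{Mo87} L. Modica, Gradient theory of phase transitions with boundary contact energy, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 4 (1987), 487--512.
\bibitem{ORS} N.\,C. Owen, J. Rubinstein, P. Sternberg, Minimizers and gradient flows for singularly perturbed bi-stable potentials with a Dirichlet condition, Proc. Roy. Soc. London A 429 (1990), 505--532.
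\bibitem{Pego} R.\,L. Pego, Front migration in the nonlinear Cahn--Hilliard equation, Proc. Roy. Soc. London A 422 (1989), 261--278.
\bibitem{Ph} R.\,R. Phelps, Lectures on Choquet's Theorem, 2nd ed., Springer, 2001.
\bibitem{RT} M. R\"oger, Y. Tonegawa, Convergence of phase-field approximations to the Gibbs--Thomson law, Calc. Var. Partial Differential Equations 32 (2008), 111--136.
\bibitem{To} Y. Tonegawa, A diffused interface whose chemical potential lies in a Sobolev space, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 487--510.
\bibitem{Wu} H. Wu, A review on the Cahn--Hilliard equation: classical results and recent advances in dynamic boundary conditions, Electron. Res. Arch. 30 (2022), 2788--2832.
\end{thebibliography}

\end{document}
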